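\documentclass[onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Estimation of time-delayed mutual information with one-sided bias and optimal error for irregularly sampled time-series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A bias correction for the time-delayed mutual information is constructed whose remaining bias has a known sign. The data enter through widely separated segments, inside which the sampling pattern and the serial dependence are arbitrary. When the segments are independent, the corrected estimate never exceeds the true value in expectation, and its mean is exactly zero when the delayed variables are independent. The infinite-time, or permutation, correction of Albers and Hripcsak can instead overshoot by $\frac14\log N-O(1)$ from $N$ pairs. The guarantee costs only a constant factor in accuracy. With $b$ bins and $n$ effective pairs in order $\log b$ segments, the root-mean-square error is $O(b^2/(n\log b)+\log b/\sqrt n)$, which is the minimax rate among all estimators even for independent pairs. A second tuning keeps the overshoot within $O(\log n/\sqrt n)$ for any number of bins.
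\end{abstract}

\maketitle

\section{Introduction}

In medicine, astronomy and the earth sciences, the analyst rarely decides when a system is measured. Observations come in bursts, with long gaps between them. The time-delayed mutual information (TDMI) \cite{FS} suits such records, because it needs only the pairs of observations that are a given time apart. Its estimate, however, is usually positive even when there is no dependence. To establish time-based correlation one needs a noise floor, above which the measured information can be trusted.

Albers and Hripcsak \cite{AH} proposed such a floor. They identified the bias of the TDMI with the information measured between points separated by infinite time, and approximated it by permuting one coordinate of the pairs. They supported this \emph{fixed-point method} numerically, and noted that permutation need not give a rigorous upper bound on the bias.

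This paper gives a floor that does. We ask three things of the corrected estimate $\hat I$ of the TDMI $I$:
\begin{enumerate}
\item[(i)] $\E\hat I\le I$ for every distribution;
\item[(ii)] $\E\hat I=0$ whenever $I=0$;
\item[(iii)] the worst-case error of $\hat I$ is, up to a constant, the smallest that any estimator can have.
\end{enumerate}
Each property is available separately, from variational bounds, null subtraction and polynomial approximation respectively (section \ref{sec:earlier}). We know of no earlier estimator with all three, even for independent pairs. We construct one, and allow the pairs within a segment to be dependent.

The infinite-time distribution of Ref.~\cite{AH} remains the basic ingredient. We compare it with the finite-lag distribution cell by cell, through a polynomial that lies below $I$ everywhere and touches it at every independent distribution.

\section{Time-delayed mutual information from separated segments}

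\subsection{Basic notation}

Let $X_t$ be a stationary process whose values are sorted into $b\ge2$ bins, and fix a lag $\delta t$. Let $P_{ij}$ be the probability that $X_t$ is in bin $i$ and $X_{t+\delta t}$ is in bin $j$. Write $p_i$ and $q_j$ for the marginals, and $Q_{ij}=p_iq_j$ for the infinite-time distribution. The target is
\begin{equation}
I=\sum_{i,j}P_{ij}\log\frac{P_{ij}}{Q_{ij}} .
\end{equation}
Binning preserves independence and cannot increase information. Properties (i) and (ii) for $I$ therefore imply the same properties for the unbinned TDMI.

We write $\|Y\|=(\E Y^2)^{1/2}$. The letter $C$ and the symbols $\lesssim$, $\gtrsim$ and $\asymp$ involve only universal constants, and $C$ may change from line to line.

\subsection{Segments and the effective number of pairs}

The sampling times are fixed, or are independent of the process and conditioned upon. The pairs at lag $\delta t$ are divided into $M$ segments, such as different subjects or distant stretches of one record. Each segment supplies a normalized histogram $S$ of its pairs, a nonnegative $b\times b$ table with sum one. We use two assumptions.

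\textbf{(A)} The $M$ tables are independent, and each has mean $P$.

\textbf{(B)} For a known number $n$, each table satisfies, for all real $f_{ij}$,
\begin{equation}
\Var\Big(\sum_{i,j} f_{ij}S_{ij}\Big)\le\frac Mn\sum_{i,j} f_{ij}^2P_{ij}.
\end{equation}

We call $n$ the effective number of pairs. For $N$ independent pairs divided evenly, $n=N$. The tables need not be identically distributed, and pairs within a segment may share observations. Properties (i) and (ii) will require only (A).

\subsection{Segments of a single irregularly sampled record}

Consider the past and the future of $X$, separated by a time $s$. Let $\rho(s)$ be their maximal correlation, with $\rho(0)=1$. Let $\beta(s)$ be the total variation distance between their joint law and the product of their laws \cite{Bradley}. Standard blocking \cite{Yu} then produces segments from any sampling pattern.

\begin{proposition}\label{prop:record}
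Let $T\ge\delta t$ and $K=\sum_{j\ge0}\rho(jT)<\infty$. Suppose that $N_T\ge4M$ of the windows $[jT,(j+1)T)$ contain the starting time of a pair, and put $g_0=\lfloor N_T/2M\rfloor$. Then one can form $M$ tables with mean $P$ that satisfy (B) with $n=N_T/(20K)$. Their joint law is within $M\beta((g_0-1)T)$, in total variation, of the product of their laws.
\end{proposition}

\begin{proof}
Form the normalized histogram of the pairs starting in each occupied window. Take $2M$ consecutive runs of $g_0$ occupied windows, discard alternate runs, and average the histograms within each remaining run.

For one window, $\sum fS$ has variance at most $\sum f^2P$, by Jensen's inequality. Windows whose indices differ by $j\ge2$ have correlation at most $\rho((j-2)T)$. A run therefore has variance at most $(3+2K)g_0^{-1}\sum f^2P$. Since $g_0\ge N_T/4M$ and $K\ge1$, this gives (B).

Retained runs are at least $(g_0-1)T$ apart. Splitting them off one at a time gives the bound in total variation.
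\end{proof}

Thus an estimate from one record coincides with an estimate from independent segments, outside an event of probability $M\beta((g_0-1)T)$. This probability is zero if the range of dependence is shorter than the gaps. For exponential mixing it is exponentially small in $N_T/M$. We will never need more than $O(\log b)$ segments.

\section{Earlier bias theory for mutual information}
\label{sec:earlier}

\subsection{Existing corrections and bounds}

Subtracting the value expected under independence is common in neuroscience \cite{PT,MSP} and underlies the adjusted mutual information of clustering \cite{Vinh}. For independent pairs it gives property (ii). Serial dependence changes the null distribution of a contingency table \cite{TA}, and a permutation does not reproduce that change.

Variational bounds \cite{NWJ,Poole} give property (i) when their test function is fitted on separate data. Put $D(x,y)=x\log(x/y)-x+y\ge0$. The bound of Ref.~\cite{NWJ} with test function $f$ has mean
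\[
\sum Pf-\sum Q(e^f-1)=I-\sum D(P,Qe^f).
\]
When $I=0$ this is negative unless $f$ vanishes on the support of $P$, so any noise in the fitted $f$ violates (ii). McAllester and Stratos \cite{MS} showed that distribution-free lower confidence bounds from $N$ pairs are limited to $O(\log N)$.

The best two-sided accuracy comes from the theory of entropy estimation on large alphabets \cite{Paninski,VV,JVHW,WY}. We will use Theorem~1 and Proposition~1 of Wu and Yang \cite{WY}. For $N$ independent draws on $k$ symbols, the minimax root-mean-square error for the entropy, and the worst-case error of the plug-in entropy, are respectively of order
\begin{equation}\label{eq:WY}
\frac{k}{N\log k}+\frac{\log k}{\sqrt N}\quad\Big(N\gtrsim \frac k{\log k}\Big),
\qquad\qquad
\frac kN+\frac{\log k}{\sqrt N}\quad(N\gtrsim k).
\end{equation}
Combining three optimal entropy estimates gives property (iii), with no control on the sign of the bias. Han et al.\ \cite{Han} obtained the rate $b^2/(N\log b)$ for the entropy rate of a fully observed reversible Markov chain, over a range of relaxation times.

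\subsection{The fixed-point floor can be far too low}

The fixed-point method violates (i) without bound, even for independent pairs. Let $\hat I_{\rm raw}$ be the mutual information of the histogram of all $N$ pairs.

\begin{proposition}\label{prop:fail}
Let $0<a<1$ and $b>N^3$. There is a symmetric $P$ with $I\le\log2$ such that, for $N$ independent pairs,
\[
\E\hat I_{\rm raw}-I=a\log N+O(1),\qquad \E B_{FP}=a^2\log N+O(1).
\]
Here $B_{FP}$ is $\hat I_{\rm raw}$ recomputed after the second coordinates are either randomly permuted or replaced by an independent sample.
\end{proposition}

\begin{proof}
With probability $1-a$, put both coordinates in bin $1$. Otherwise draw them independently and uniformly from the other bins, which we call active. Then $I$ is the binary entropy of $a$.

With probability $1-O(1/N)$, no active bin occurs twice in either coordinate. Suppose so, and let $N_1$, $N_2$ and $N_{12}$ count the pairs whose first, second, or both coordinates are active. The two marginal histograms and the joint histogram then consist of $N_1$, $N_2$ and $N_1+N_2-N_{12}$ singletons, plus one further cell each. Each singleton adds $(\log N)/N$ to the entropy, and the further cell adds less than $1$. The histogram information is therefore $(N_{12}/N)\log N+O(1)$.

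The mean of $N_{12}/N$ is $a$ for the data, and $a^2+O(1/N)$ for either surrogate. The exceptional event contributes $O(\log N/N)$.
\end{proof}

In a sparse table, then, the floor can be an arbitrarily small fraction of the bias. For $a=\frac12$ the corrected estimate exceeds $I$ by $\frac14\log N-O(1)$. Being symmetric, $P$ is the one-step pair distribution of a stationary Markov chain, and an arbitrarily small perturbation makes that chain ergodic.

\section{Tangent method for estimating TDMI bias}

\subsection{General construction}

For a cell $c$, or a set of cells, and for $0<\lambda<1$, write
\[
x=P(c),\qquad y=Q(c),\qquad z=\lambda x+(1-\lambda)y .
\]
If $y=0$ then $x=0$, and $(x-y)^2/z$ is read as zero. Taylor's formula for $x\log x$ gives
\begin{equation}\label{eq:taylor}
I=\sum_{\rm cells}D(x,y),\qquad D(x,y)=\int_0^1(1-\lambda)\frac{(x-y)^2}{z}\,d\lambda .
\end{equation}
This representation is well known \cite{NS}, and Bach \cite{Bach} builds variational estimators from the same weighted $\chi^2$ divergences. We keep the factor $(x-y)^2$ intact, which will give (ii), and replace $1/z$ by a smaller polynomial, which will give (i).

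\textbf{Polynomial minorant:} Take any real polynomial $\psi$ with $\psi(0)=1$, and put
\begin{equation}
h(u)=\frac{1-\psi(u)^2}{u}=\sum_{m=0}^d\gamma_m(u-1)^m .
\end{equation}
For every $z>0$ and every \emph{anchor} $s>0$,
\begin{equation}\label{eq:minor}
\frac1z-\frac{h(z/s)}{s}=\frac{\psi(z/s)^2}{z}\ge0 .
\end{equation}

\textbf{Infinite-time replicates:} A replicate is built from two tables $S$ and $S'$, each a segment or an average of segments. Let $U=S$, and let $V_{ij}$ be the $i$th row sum of $S$ times the $j$th column sum of $S'$. Thus $V$ pairs points from independent segments, and $\E U=P$, $\E V=Q$. Form $d+2$ replicates, using no segment twice, and put
\[
\Delta^\ell=U^\ell-V^\ell,\qquad Z^\ell=\lambda U^\ell+(1-\lambda)V^\ell,\qquad \ell=1,\dots,d+2 .
\]

\textbf{Pilot:} The remaining segments form the pilot. From it choose, measurably in $\lambda$, a partition $\Pi_\lambda$ of the cells and an anchor $s=s_c(\lambda)$ for each $c\in\Pi_\lambda$. The anchors must be bounded below by a positive constant. We write $\E'$ for expectation given the pilot.

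\textbf{Estimate and floor:} Define
\begin{equation}\label{eq:est}
W_c(\lambda)=(1-\lambda)\frac{\Delta^1_c\Delta^2_c}{s}\sum_{m=0}^d\gamma_m\prod_{\ell=3}^{m+2}\Big(\frac{Z^\ell_c}{s}-1\Big),
\qquad
\hat I=\int_0^1\sum_{c\in\Pi_\lambda}W_c(\lambda)\,d\lambda .
\end{equation}
Superscripts on $\Delta$ and $Z$ label replicates. The noise floor is $\hat B=\hat I_{\rm raw}-\hat I$. The simplest version takes $\psi=1-u$, so that $h=2-u$, and leaves all cells separate. It uses six segments and a pilot.

Three of the devices used here are borrowed. Unbiased estimation of a squared difference from independent copies is the basis of U-statistic dependence measures \cite{Song}. Multilinear expansion about a pilot appears in higher-order influence functions \cite{Robins}. The use of polynomials of logarithmic degree comes from Refs.~\cite{JVHW,WY}.

\subsection{Tuning for optimal accuracy}
\label{sec:tuning}

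Fix an integer $L\ge1$ with $M\ge270L$. Average the segments in groups of $g=\lfloor M/270L\rfloor$ to obtain $270L$ \emph{units}, and put
\[
\sigma=\frac{400M}{gn}\asymp\frac Ln,\qquad r=\frac{\sigma}{L^2},\qquad \Lambda=1+\log\frac1\sigma\le\log n .
\]
We assume $\sigma\le1$, which holds once $n\ge CL$. Each unit satisfies (B) with $\sigma/400$ in place of $M/n$.

\textbf{Polynomial:} Take $\psi(u)=(1-u)^2\kappa(u)$, where $\kappa$ is the Fej\'er polynomial
\[
\kappa(u)=\frac1L\sum_{|j|<L}\Big(1-\frac{|j|}L\Big)T_{|j|}\Big(1-\frac u2\Big),
\qquad \kappa(4\sin^2v)=\Big(\frac{\sin Lv}{L\sin v}\Big)^2,
\]
and $T_j$ is the Chebyshev polynomial. The second formula, and the bound $|T_j(v)|\le|2v|^j$ for $|v|\ge1$, give
\begin{equation}\label{eq:kappa}
0\le\kappa(u)\le\min\Big\{1,\frac4{L^2u}\Big\}\quad(0\le u\le4),\qquad |\kappa(u)|\le u^{L-1}\quad(u\ge1).
\end{equation}
Here $d=2L+1$, $\gamma_0=1$ and $\gamma_1=-1$. Cauchy's estimate on the circle $|u-1|=2$ gives $|\gamma_m|\le C^L$.

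\textbf{Allocation:} In replicates $1$, $2$ and $3$, each of $S$ and $S'$ is an average of $L$ units. In the other $2L$ replicates they are single units. The pilot consists of two halves, each of $R=128L+1$ units. Either half estimates the mass of a set of cells by $\sigma$ plus the median of its $R$ empirical masses. This is a shifted median of means \cite{LM}.

\textbf{Pooling:} The first half of the pilot gives estimates $\check p_i,\check q_j\in[\sigma,2]$ of the marginals. Group the rows into classes by $\mu=\lfloor\log_2\check p_i\rfloor$, and the columns by $\nu=\lfloor\log_2\check q_j\rfloor$. The block $(\mu,\nu)$ receives the threshold
\[
\lambda_{\mu\nu}=2^{\mu+\nu}/r\ \ge\ \sigma/4 .
\]
Its cells are separate in $\Pi_\lambda$ for $\lambda\le\lambda_{\mu\nu}$, and form one set for larger $\lambda$. Every $c\in\Pi_\lambda$ is thus a cell either of the original \emph{fine} table or of the \emph{coarse} table of classes. The coarse table has at most $\min\{b,C\Lambda\}$ rows and columns.

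\textbf{Anchors:} Let $p$ and $q$ be the masses of the row and column of $c$ in its own table, so that $y=pq$ and $x\le\min\{p,q\}$. The second half of the pilot gives estimates $\tilde x,\tilde p,\tilde q$, and we set
\[
s=\lambda\tilde x+(1-\lambda)\tilde p\tilde q .
\]

\section{Performance of the tangent method}

\subsection{Summary of results}

\begin{theorem}\label{thm:exact}
Assume only (A). For every choice of polynomial, partitions and anchors, $\E'\hat I\le I$, and $\E'\hat I=0$ if $I=0$. Consequently $\E\hat B$ is at least the bias of $\hat I_{\rm raw}$, and equals it when $I=0$.
\end{theorem}

\begin{theorem}\label{thm:rate}
Assume (A) and (B), and use the tuning of section \ref{sec:tuning}. For every $b$ and every $P$:

\textbf{(a)} $0\le\E\hat I\le I$, and $\E\hat I=0$ if and only if $I=0$.

\textbf{(b)} $\|(\hat I-I)_+\|\le C^L\log n/\sqrt n$. If $I=0$, then also $\|\hat I\|\le C^L\,b\log n/n$.

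\textbf{(c)} If $L=\max\{1,\lfloor c_0\min(M,\log b)\rfloor\}$, where $c_0>0$ is a small universal constant, then
\begin{equation}\label{eq:rate}
\|\hat I-I\|\lesssim\frac{b^2}{n\min(M,\log b)}+\frac{\log b}{\sqrt n}.
\end{equation}
\end{theorem}

With $L=1$, part (b) and Markov's inequality make $\hat I-C\log n/\sqrt{\alpha n}$ a lower confidence bound for $I$ of level $1-\alpha$, for any number of bins. With $M\gtrsim\log b$, part (c) cannot be improved, as the following consequence of Eq.~(\ref{eq:WY}) shows.

\begin{proposition}\label{prop:lower}
For $N\ge Cb^2/\log b$ independent pairs, every estimator of $I$ has worst-case root-mean-square error $\gtrsim b^2/(N\log b)+\log b/\sqrt N$, even over symmetric $P$.
\end{proposition}

\subsection{Detailed proofs}

\subsubsection{The exact bias identity}

Given the pilot, the factors in Eq.~(\ref{eq:est}) are bounded and independent. Hence
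\begin{equation}\label{eq:meanW}
\E'W_c=(1-\lambda)\frac{(x-y)^2}{z}\big(1-\psi(u)^2\big),\qquad u=\frac zs .
\end{equation}
Subtracting from Eq.~(\ref{eq:taylor}),
\begin{equation}\label{eq:gap}
I-\E'\hat I=\int_0^1\mathcal L(\lambda)\,d\lambda+\int_0^1(1-\lambda)\sum_{c\in\Pi_\lambda}\frac{(x-y)^2}{z}\,\psi(u)^2\,d\lambda,
\end{equation}
where
\[
\mathcal L(\lambda)=(1-\lambda)\Big[\sum_{\rm cells}\frac{(x-y)^2}z-\sum_{c\in\Pi_\lambda}\frac{(x-y)^2}z\Big]
\]
is the loss from pooling. By the Cauchy--Schwarz inequality $\mathcal L\ge0$, so both terms of Eq.~(\ref{eq:gap}) are nonnegative. If $I=0$, then $x=y$ for every $c$ and both vanish. This proves Theorem~\ref{thm:exact}. \qed

The same proof applies to kernel density estimates on a compact square, with a bounded product of probability kernels. Sums become integrals, and no pooling is used. The information of the smoothed distribution is at most the TDMI, and is zero when the TDMI is zero.

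\subsubsection{Accuracy of the anchors}

From here on we use the tuning of section \ref{sec:tuning}. We condition on the first half of the pilot unless we say otherwise, so the partitions are fixed. Both tables then satisfy (A) and (B). For a cell of either table, put
\[
\bar x=x+\sigma,\quad \bar p=p+\sigma,\quad\bar q=q+\sigma,\quad \bar y=\bar p\bar q,\quad \bar z=\lambda\bar x+(1-\lambda)\bar y,
\]
\[
\eta=\sqrt{\sigma/\bar p}+\sqrt{\sigma/\bar q}\le2,\qquad
\varepsilon=\frac{\lambda\sqrt{\sigma\bar x}}{\bar z}+\eta\le3 .
\]
By (B), and because the two factors of $V_c$ are independent,
\begin{equation}\label{eq:cellvar}
\Var U_c\le\sigma x,\qquad \Var V_c\le\sigma y(p+q+\sigma)\le\eta^2\bar y^2 .
\end{equation}

\begin{lemma}\label{lem:pilot}
For each cell there are a random variable $\Gamma\ge2$ and an event $\mathcal G$, determined by the pilot, with the following properties.
\begin{enumerate}
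\item The ratios $\tilde x/\bar x$, $\tilde p/\bar p$ and $\tilde q/\bar q$ lie in $[\Gamma^{-1},\Gamma]$. Hence $s/\bar z\in[\Gamma^{-2},\Gamma^2]$ and $u\le\Gamma^2$.
\item $|u-1|\le\Gamma^4\varepsilon$ and $\big(\E'(Z_c^\ell/s-1)^2\big)^{1/2}\le2\Gamma^4\varepsilon$.
\item On $\mathcal G$, $\Gamma\le9/4$ and $u\le25/16$. For $0\le k\le32L$, $\E[\Gamma^k;\mathcal G^c]\le6\cdot4^{-R}$, and so $\E\Gamma^k\le2(9/4)^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x^*=\tilde x-\sigma$ be the median. Let $\zeta$ be the largest of $|x^*-x|/\sqrt{\sigma x}$ and the two analogous ratios for $p$ and $q$, with $0/0=0$. Put $\Gamma=2+\zeta^2$ and $\mathcal G=\{\zeta\le1/2\}$.

From $x^*\ge x-\zeta\sqrt{\sigma x}$ we get $\sqrt x\le\sqrt{x^*}+\zeta\sqrt\sigma$. By Cauchy--Schwarz,
\begin{equation}\label{eq:ratio}
x\le(1+\zeta^2)\tilde x .
\end{equation}
Also $\sigma\le\tilde x\le(1+\zeta/2)\bar x$ and $|\tilde x-x|\le(1+\zeta)\sqrt{\sigma\bar x}$. The same bounds hold for $p$ and $q$. They give part~1, and also $|\tilde p\tilde q-y|\le\Gamma^2\eta\bar y$, so that $|s-z|\le\Gamma^2\varepsilon\bar z$. By Eq.~(\ref{eq:cellvar}) the standard deviation of $Z^\ell_c$ is at most $\varepsilon\bar z$. Part~2 follows.

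Equation (\ref{eq:ratio}) and its analogues give $u\le(1+\zeta^2)^2$, which proves the claims on $\mathcal G$. One unit deviates from $x$ by $v\sqrt{\sigma x}$ with probability at most $1/(400v^2)$, and the median does so only if half the units do. Therefore
\[
\Pr(\zeta\ge v)\le3\cdot2^R(20v)^{-R}=3(10v)^{-R}.
\]
Off $\mathcal G$ we have $\Gamma\le9\zeta^2$. For $k\le R/4$, integrating the tail gives $\E[\Gamma^k;\mathcal G^c]\le6(9/4)^k5^{-R}\le6\cdot4^{-R}$.
\end{proof}

For fine cells the lemma applies equally to the first half of the pilot. We denote the corresponding variable by $\check\Gamma$.

\subsubsection{Positivity of the mean}

On $\mathcal G$ we have $|\psi(u)|\le|1-u|$, so
\[
1-\psi(u)^2\ge u(2-u)\ge\frac7{16}u\ge\frac7{81}\,\frac z{\bar z}.
\]
Off $\mathcal G$, either $u\le2$ and $1-\psi(u)^2\ge0$, or $\psi(u)^2\le u^{2L+2}\le\Gamma^{4L+4}z/\bar z$. Since $R\ge129$, Lemma~\ref{lem:pilot} gives $\E(1-\psi(u)^2)\ge z/(12\bar z)$. By Eq.~(\ref{eq:meanW}),
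\[
\E W_c\ge\frac{(1-\lambda)(x-y)^2}{12\bar z}\ge0 .
\]
No cells are pooled for $\lambda<\sigma/4$, so $\E\hat I>0$ whenever $P\ne Q$. With Theorem~\ref{thm:exact}, this proves Theorem~\ref{thm:rate}(a).

\subsubsection{Size of the remaining bias}

\begin{lemma}\label{lem:gap}
Unconditionally, $\|I-\E'\hat I\|\lesssim b^2r+b\sigma\Lambda+r\Lambda^3$.
\end{lemma}

\begin{proof}
We bound the two terms of Eq.~(\ref{eq:gap}) cell by cell, and add the bounds by Minkowski's inequality.

\emph{Pooling.} We have $(x-y)^2/z=(z-2y+y^2/z)/\lambda^2$. The part $z-2y$ is additive over cells, and $0\le(1-\lambda)y^2/z\le y$. Thus $\mathcal L(\lambda)$ is at most $\lambda^{-2}$ times the $Q$-mass of the pooled cells. After integration each fine cell contributes at most $y/\lambda_{\mu\nu}\le4\check\Gamma^2r$. The total has norm $\lesssim b^2r$.

\emph{The factor $\psi^2$.} On $\mathcal G$, Eq.~(\ref{eq:kappa}) and Lemma~\ref{lem:pilot} give
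\[
\psi(u)^2\lesssim\varepsilon^4\min\Big\{1,\frac{\bar z^2}{L^4z^2}\Big\}.
\]
Off $\mathcal G$, $\psi(u)^2\le\varepsilon^4\Gamma^{4L+12}$. This part has norm $\lesssim\varepsilon^42^{-R}\lesssim\varepsilon^4L^{-4}$, which obeys the same bound because $\bar z\ge z$. Since $\lambda\sigma\le\lambda\bar x\le\bar z$, we have $\varepsilon^4\lesssim\lambda^2\sigma^2/\bar z^2+\eta^2$ and $\lambda\sigma/\bar z\le1$. Hence
\begin{equation}\label{eq:psi}
\|\psi(u)^2\|\lesssim\min\Big\{1,\frac{\lambda^2r^2}{z^2}\Big\}+\eta^2 .
\end{equation}

\emph{The term $\eta^2$.} It contributes at most $\sum\eta^2D(x,y)$ in each table. Along a row of mass $p$, the inequality $x\le q$ gives
\[
\sum D(x,y)=\sum x\log(x/y)\le p\log(1/p).
\]
Moreover $(\sigma/\bar p)\,p\log(1/p)\le\sigma\Lambda$. Columns are treated alike, so the total is $\lesssim b\sigma\Lambda$. If $\min\{p,q\}<\sigma$ then $\eta^2\ge1/2$, so this also accounts for the first term of Eq.~(\ref{eq:psi}) in such cells.

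\emph{The first term, for $p,q\ge\sigma$.} We must integrate
\[
F(\lambda)=(1-\lambda)\frac{(x-y)^2}z\min\Big\{1,\frac{\lambda^2r^2}{z^2}\Big\}
\]
over the values of $\lambda$ at which the cell is used. There are three cases.
\begin{itemize}
\item If $x<y$, then $(1-\lambda)(x-y)^2d\lambda=(z-x)|dz|$. The integral is at most $\int_0^\infty\min\{1,r^2/z^2\}\,dz=2r$.
\item If $x\ge y$ and the cell is fine, then $\lambda(x-y)\le z$ and $z\ge y$, so $F\le r^2/y$. The cell is used only for $\lambda\le\lambda_{\mu\nu}\le4\check\Gamma^2y/r$. The integral is at most $4\check\Gamma^2r$.
\item If $x\ge y$ and the cell is coarse, then $F\le(x-y)^2\lambda r/z^2\le r/\lambda$. The cell is used only for $\lambda\ge\sigma/4$. The integral is $\lesssim r\Lambda$.
\end{itemize}
There are $b^2$ fine cells and $O(\Lambda^2)$ coarse cells. Taking the norm over the first half of the pilot, with $\E\check\Gamma^4\lesssim1$, completes the proof.
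\end{proof}

\subsubsection{Size of the fluctuations}

\begin{lemma}\label{lem:var}
Unconditionally,
\[
\|\hat I-\E'\hat I\|\lesssim \mathbf 1_{\{I>0\}}\sqrt{\sigma/L}\,\min\{\Lambda,\log b\}+C^L\Lambda\sqrt{\sigma\min\{1,b^2\sigma\}} .
\]
\end{lemma}

\begin{proof}
Fix $\lambda$ and one of the two tables. By Eq.~(\ref{eq:est}), the sum of $W_c$ over the cells of this table that are in use has the form $\sum_m\gamma_mY_m$. As a function of replicate $\ell\le m+2$, the term $Y_m$ is affine:
\[
Y_m=\text{const}+\sum_c\big(\alpha_cU^\ell_c+\alpha'_cV^\ell_c\big).
\]
The coefficients depend only on the pilot and the other replicates, and are zero for cells not in use. Let $\Var_\ell$ denote the variance in replicate $\ell$ with everything else fixed. The Efron--Stein inequality (Theorem~3.1 of Ref.~\cite{BLM}) states that $\|Y_m-\E'Y_m\|^2\le\sum_\ell\E\Var_\ell Y_m$.

\emph{Step 1: deterministic bounds.} Put
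\[
w=\max\{\bar x,\bar y\},\quad \varphi=\frac{(1-\lambda)w}{\bar z},\quad \omega=\frac1{1-\lambda+\sigma}\ge\frac12,\quad \xi^2=\frac{(x-y)^2+\sigma(x+y)}{w^2}.
\]
By Eq.~(\ref{eq:cellvar}), $\|\Delta_c^\ell\|\lesssim\xi w$. We have $\sigma\le w\le2\min\{\bar p,\bar q\}$, and
\begin{equation}\label{eq:facts}
\varphi\le\frac w{\bar y},\qquad \varphi\lesssim\frac1{\lambda+\bar p},\qquad \frac{\lambda^2\bar xw}{\bar z^2}\lesssim\omega,\qquad \varepsilon^2\lesssim\frac{\omega\sigma}{w}.
\end{equation}
The first is immediate. The second combines $\varphi\le w/\bar y\le2/\bar p$ with $\varphi\le1/\lambda$. In the third, the left side is at most $1$ if $w=\bar x$, and at most $\min\{1/(1-\lambda),4/\sigma\}$ if $w=\bar y$. The fourth follows from the third and $\eta^2\le8\sigma/w$.

Call $(m,\ell)$ \emph{leading} if it is $(0,1)$, $(0,2)$ or $(1,3)$. In every other case the coefficients contain at least one factor $Z/s-1$. Define
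\[
(\varepsilon_*,\theta)=
\begin{cases}
\big(1,\ |x-y|/w+\sqrt{\sigma/w}\big)&\text{if $(m,\ell)$ is leading},\\[2pt]
\big(\varepsilon,\ \sqrt{\omega\sigma/w}\big)&\text{otherwise}.
\end{cases}
\]
Since $x+y\le2w$ and $\xi^2\le(x+y)(|x-y|+\sigma)/w^2$, in both cases
\begin{equation}\label{eq:xi}
\xi^2\lesssim\frac{x+y}w,\qquad \xi\varepsilon_*\lesssim\theta,\qquad \xi^2\varepsilon_*\lesssim\theta\,\frac{x+y}w .
\end{equation}

\emph{Step 2: the coefficients.} Given the pilot, each coefficient is a product of independent factors. Apply Lemma~\ref{lem:pilot}, which is needed only for moments of order at most $8m+4\le32L$. For $\ell\le2$ it gives
\[
\|\alpha_c\|=\|\alpha'_c\|\lesssim C^m\varphi\,\xi\varepsilon_* ,
\]
and for $\ell\ge3$,
\[
\|\alpha_c\|\lesssim C^m\varphi\,\xi^2\varepsilon_*\frac{\lambda w}{\bar z},\qquad \|\alpha'_c\|\lesssim C^m\varphi^2\xi^2\varepsilon_* .
\]
Put $\chi_c=C^m\varphi\theta$. By Eqs.~(\ref{eq:facts}) and (\ref{eq:xi}), in all cases
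\begin{equation}\label{eq:coef}
x\|\alpha_c\|^2\lesssim\omega(x+y)\chi_c^2,\qquad \|\alpha'_c\|\lesssim\chi_c\Big(1+\frac x{\bar y}\Big).
\end{equation}

\emph{Step 3: one replicate.} Let $\sigma_\ell=\sigma/L$ for $\ell\le3$, and $\sigma_\ell=\sigma$ otherwise. By (B), $\Var_\ell\sum\alpha_cU^\ell_c\le\sigma_\ell\sum x\alpha_c^2$. For $V^\ell$, condition on $S$, and apply (B) to $S'$ and then to $S$:
\[
\Var_\ell\sum_c\alpha'_cV^\ell_c\le\sigma_\ell\Big[\sum_ip_i\Big(\sum_j\alpha'_{ij}q_j\Big)^2+\sum_jq_j\Big(\sum_i\alpha'_{ij}p_i\Big)^2+\sigma\sum_cy\,\alpha_c'^{\,2}\Big].
\]
Along a row of mass $p>0$, Eq.~(\ref{eq:coef}) gives $q\|\alpha'_c\|\lesssim\chi_c(x+y)/p$, while $\sum(x+y)=2p$. By the Minkowski and Cauchy--Schwarz inequalities, the first sum in the bracket has expectation $\lesssim\sum_c(x+y)\chi_c^2$. The second sum is symmetric. The third obeys the same bound, because $\sigma x\le\bar y$ implies $\sigma y(1+x/\bar y)^2\le2(x+y)$. Hence
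\begin{equation}\label{eq:onerep}
\E\Var_\ell Y_m\lesssim C^{2m}\sigma_\ell\,\omega\sum_c(x+y)\varphi^2\theta^2 .
\end{equation}

\emph{Step 4: summation.} The part $|x-y|/w\le1$ of $\theta$ vanishes if $I=0$. It occurs only in leading terms, where $m\le1$, $|\gamma_m|=1$ and $\sigma_\ell=\sigma/L$. For this part we use
\[
\sum_c(x+y)\varphi^2\lesssim\sum_i\frac{p_i}{(\lambda+\sigma+p_i)^2}\le\min\Big\{\frac1{(\lambda+\sigma)^2},\frac b\lambda\Big\}.
\]
For all other parts we use $\varphi\lesssim1/(\lambda+\sigma)$ and $\sum_c(x+y)\sigma/w\le2\min\{1,b^2\sigma\}$. Summing Eq.~(\ref{eq:onerep}) over $\ell$, and the resulting norms over $m$, gives
\[
\Big\|\sum_c(W_c-\E'W_c)\Big\|\lesssim\mathbf 1_{\{I>0\}}\sqrt{\frac{\sigma\omega}L}\min\Big\{\frac1{\lambda+\sigma},\sqrt{\frac b\lambda}\Big\}+\frac{C^L\omega}{\lambda+\sigma}\sqrt{\sigma\min\{1,b^2\sigma\}} .
\]
Finally,
\[
\int_0^1\sqrt\omega\,\min\Big\{\frac1{\lambda+\sigma},\sqrt{\frac b\lambda}\Big\}d\lambda\lesssim\min\{\Lambda,\log b\},\qquad \int_0^1\frac{\omega\,d\lambda}{\lambda+\sigma}\lesssim\Lambda .
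\]
Integrate over $\lambda$ by Minkowski's inequality, and add the two tables. The bound does not depend on the first half of the pilot, so it holds unconditionally.
\end{proof}

\subsubsection{Total error and optimality}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(b) and (c)]
By Theorem~\ref{thm:exact}, $(\hat I-I)_+\le|\hat I-\E'\hat I|$, and $\E'\hat I=0$ when $I=0$. Part (b) follows from Lemma~\ref{lem:var} and $\sigma\asymp L/n$.

Adding Lemmas \ref{lem:gap} and \ref{lem:var} gives, for a universal $C_1$,
\[
\|\hat I-I\|\lesssim\frac{b^2}{nL}+\frac{\log b}{\sqrt n}+\frac{C_1^L\,b\log^3n}{nL}.
\]
Choose $c_0\le1/270$ so small that $C_1^L\lesssim\sqrt b$. If $\log^3n\le\sqrt b$, the last term is absorbed by the first. Otherwise it is $\lesssim\log^{12}n/n\lesssim1/\sqrt n$, and is absorbed by the second. Since $L\asymp\min(M,\log b)$, this is Eq.~(\ref{eq:rate}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
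Let $\mathcal E$ be the worst-case error of an estimator over symmetric $P$, and let $H$ denote entropy. For diagonal $P$ we have $I=H(p)$, so Eq.~(\ref{eq:WY}) gives $\mathcal E\gtrsim\log b/\sqrt N$. This suffices for bounded $b$.

Now let $A$ be any distribution on a table of side $\lfloor b/2\rfloor$, and put
\[
P=\frac12\begin{pmatrix}0&A\\A^{\mathsf T}&0\end{pmatrix},\qquad\text{so that}\qquad H(A)=2H(p)-I-\log2 .
\]
A draw from $A$ and a fair coin produce a draw from $P$. Estimate $H(p)$ by the plug-in entropy, and apply both parts of Eq.~(\ref{eq:WY}):
\[
\frac{b^2}{N\log b}\lesssim\mathcal E+\frac bN+\frac{\log b}{\sqrt N}\lesssim\mathcal E+\frac bN .
\]
For large $b$ the term $b/N$ can be absorbed on the left.
\end{proof}

\section{Summary and discussion}

\textbf{An identity for the remaining bias}---The fixed-point method equates the bias with an infinite-time information, and Proposition~\ref{prop:fail} shows that the two can differ by order $\log N$. The tangent method uses the same infinite-time pairs, and its remaining bias is given exactly by Eq.~(\ref{eq:gap}). That bias is never positive and vanishes under independence. A poor pilot, or a wrong value of $n$, can reduce the accuracy but cannot change either fact.

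\textbf{Comparison with the best earlier rates}---For independent pairs, the two exact constraints cost only a constant factor against the unconstrained minimax rate. The same rate holds for dependent pairs under (A) and (B), with no Markov property and no lower bound on the bin probabilities. For a fully observed reversible chain at lag one, the leading term in the entropy-rate bound of Ref.~\cite{Han} does not grow with the relaxation time, whereas ours does through $n$.

\textbf{Constraints on the data}---The sampling times must not depend on the values of the process, so informative sampling is not covered. Exactness requires independent segments. For a single mixing record, probability statements change by at most $M\beta((g_0-1)T)$. Since $s\ge\sigma^2$ implies $|\hat I|\le C^L\sigma^{-4L-4}$, the mean changes by at most twice the product of these two bounds. For kernel estimates we have proved only Theorem~\ref{thm:exact}.

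\textbf{Short records}---The constants in section \ref{sec:tuning} were chosen to shorten the proofs and are large. We have not tested the method numerically, and we do not claim that Eq.~(\ref{eq:rate}) is optimal when $M\ll\log b$. Theorem~\ref{thm:exact} involves none of these constants, and applies to any data set with seven independent segments that share the same pair distribution.

\begin{thebibliography}{99}
\bibitem{FS} A. M. Fraser and H. L. Swinney, Independent coordinates for strange attractors from mutual information, Phys. Rev. A \textbf{33}, 1134 (1986).
\bibitem{AH} D. J. Albers and G. Hripcsak, Estimation of time-delayed mutual information and bias for irregularly and sparsely sampled time-series, arXiv:1110.1615 (2011).
\bibitem{Bradley} R. C. Bradley, Basic properties of strong mixing conditions. A survey and some open questions, Probab. Surveys \textbf{2}, 107 (2005).
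\bibitem{Yu} B. Yu, Rates of convergence for empirical processes of stationary mixing sequences, Ann. Probab. \textbf{22}, 94 (1994).
\bibitem{PT} S. Panzeri and A. Treves, Analytical estimates of limited sampling biases in different information measures, Network \textbf{7}, 87 (1996).
\bibitem{MSP} M. A. Montemurro, R. Senatore and S. Panzeri, Tight data-robust bounds to mutual information combining shuffling and model selection techniques, Neural Comput. \textbf{19}, 2913 (2007).
\bibitem{Vinh} N. X. Vinh, J. Epps and J. Bailey, Information theoretic measures for clusterings comparison, J. Mach. Learn. Res. \textbf{11}, 2837 (2010).
\bibitem{TA} S. Tavar\'e and P. M. E. Altham, Serial dependence of observations leading to contingency tables, and corrections to chi-squared statistics, Biometrika \textbf{70}, 139 (1983).
\bibitem{NWJ} X. Nguyen, M. J. Wainwright and M. I. Jordan, Estimating divergence functionals and the likelihood ratio by convex risk minimization, IEEE Trans. Inf. Theory \textbf{56}, 5847 (2010).
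\bibitem{Poole} B. Poole, S. Ozair, A. van den Oord, A. Alemi and G. Tucker, On variational bounds of mutual information, ICML (2019).
\bibitem{MS} D. McAllester and K. Stratos, Formal limitations on the measurement of mutual information, AISTATS (2020); arXiv:1811.04251.
\bibitem{Paninski} L. Paninski, Estimation of entropy and mutual information, Neural Comput. \textbf{15}, 1191 (2003).
\bibitem{VV} G. Valiant and P. Valiant, Estimating the unseen: an $n/\log(n)$-sample estimator for entropy and support size, shown optimal via new CLTs, STOC (2011).
\bibitem{JVHW} J. Jiao, K. Venkat, Y. Han and T. Weissman, Minimax estimation of functionals of discrete distributions, IEEE Trans. Inf. Theory \textbf{61}, 2835 (2015).
\bibitem{WY} Y. Wu and P. Yang, Minimax rates of entropy estimation on large alphabets via best polynomial approximation, IEEE Trans. Inf. Theory \textbf{62}, 3702 (2016); arXiv:1407.0381.
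\bibitem{Han} Y. Han, J. Jiao, C.-Z. Lee, T. Weissman, Y. Wu and T. Yu, Entropy rate estimation for Markov chains with large state space, NeurIPS (2018); arXiv:1802.07889.
\bibitem{NS} T. Nishiyama and I. Sason, On relations between the relative entropy and $\chi^2$-divergence, generalizations and applications, Entropy \textbf{22}, 563 (2020).
\bibitem{Bach} F. Bach, A spectral framework for closed-form relative density estimation, arXiv:2605.10668 (2026).
\bibitem{Song} L. Song, A. Smola, A. Gretton, J. Bedo and K. Borgwardt, Feature selection via dependence maximization, J. Mach. Learn. Res. \textbf{13}, 1393 (2012).
\bibitem{Robins} J. Robins, L. Li, E. Tchetgen and A. van der Vaart, Higher order influence functions and minimax estimation of nonlinear functionals, IMS Collections \textbf{2}, 335 (2008).
\bibitem{LM} G. Lugosi and S. Mendelson, Mean estimation and regression under heavy-tailed distributions: a survey, Found. Comput. Math. \textbf{19}, 1145 (2019).
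\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities} (Oxford University Press, 2013).
\end{thebibliography}

\end{document}
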